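# Sharp finite sample rates for the high-dimensional bootstrap CUSUM test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Chen (2021) calibrate the $\ell^\infty$-aggregated CUSUM test for a change in mean by a Gaussian multiplier bootstrap. For $n$ sub-exponential observations in $\mathbb R^p$ and boundary removal parameter $\underline s$, they bound the bootstrap error by $\{\log^7(np)/\underline s\}^{1/6}$. For the same procedure, and under no further assumption, we prove the bound $\log^{3/2}(np)\log(e\underline s)/\sqrt{\underline s}$. The covariance matrix is arbitrary and may be singular. When the largest coordinate has $q>2$ moments, the bound is $\log^{3/2-1/q}(np)/\underline s^{1/2-1/q}$. For $\underline s=n/2$ and $p\ge n$, both orders are exact, logarithms included.

The proof rests on new Gaussian and bootstrap approximations for sums of bounded vectors. For cubes in polynomial or higher dimension, these remove the last logarithmic factor from the central limit theorem of Chernozhukov, Chetverikov, Kato and Koike (2026).

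## 1. Introduction

This paper determines how accurately the multiplier bootstrap calibrates a high-dimensional change point test. Consider the mean-shift model
$$X_i=\mu+\delta_n\mathbf 1(i>m)+\xi_i,\qquad i=1,\dots,n,$$
where the $\xi_i\in\mathbb R^p$ are i.i.d. and centered with covariance $\Sigma$. The hypothesis $H_0:\delta_n=0$ is tested with the cumulative sum (CUSUM) statistics
$$Z_n(s)=\sum_{i=1}^na_{is}X_i,\qquad a_{is}=\sqrt{\tfrac{n-s}{ns}}\,\mathbf 1(i\le s)-\sqrt{\tfrac{s}{n(n-s)}}\,\mathbf 1(i>s).$$
They are aggregated as $T_n=\max_{\underline s\le s\le n-\underline s}|Z_n(s)|_\infty$, where the integer $\underline s\in[1,n/2]$ is the boundary removal parameter.

The main theorem of Yu and Chen (2021, Theorem 3.1) compares the null law of $T_n$ with its bootstrap estimate, without restricting the cross-sectional dependence. With probability $1-\gamma$, their bounds on the Kolmogorov distance are of order
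$$\Big(\frac{\log^7(np)}{\underline s}\Big)^{1/6}\quad\text{and}\quad\Big(\frac{\log^7(np)}{\underline s}\Big)^{1/6}+\Big(\frac{n^{2/q}\log^3(np)}{\gamma^{2/q}\underline s}\Big)^{1/3},\tag{1}$$
for sub-exponential noise and for noise with $q$ moments, respectively.

### 1.1. Our contributions

We replace the two bounds in (1) by
$$\frac{\log^{3/2}(np)\log(e\underline s)}{\underline s^{1/2}}\quad\text{and}\quad\frac{\log^{3/2-1/q}(np)}{\gamma^{1/q}\,\underline s^{1/2-1/q}}.$$
A factor $\log^{1/2}(np)$ in each can be replaced by a Gaussian width, which is smaller under strong dependence. With polynomial moments, a polylogarithmic $\underline s$ now suffices, whereas (1) needs $\underline s\gg n^{2/q}$. We also prove matching lower bounds for $\underline s=n/2$.

There are two technical contributions. The first is a Gaussian approximation with no loss from the interpolation. We move each threshold of a smoothed indicator by a multiple of the logarithm of its own facet weight. This produces a Fisher information term of either chosen sign, which cancels the singular part of the third-order remainder.

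The second is a direct concentration argument for the bootstrap distribution function. It replaces the usual entrywise comparison of covariance matrices, which stops at the rate $\underline s^{-1/4}$.

### 1.2. Literature review

The proof of (1) combines the Gaussian approximation of Chernozhukov, Chetverikov and Kato (2017) with a Gaussian comparison. Substituting Theorem 2.1 and Proposition 2.1 of Chernozhukov et al. (2022) gives $\{\log^5(np)/\underline s\}^{1/4}$ for sub-exponential noise. To our knowledge, this is the best bootstrap rate previously available under the same assumptions.

Rates near $n^{-1/2}$ are known under non-degeneracy conditions (Chernozhukov, Chetverikov and Koike, 2023; Fang et al., 2023; Aronow and Lopatto, 2026). Neighbouring CUSUM statistics violate these conditions. For unrestricted covariance, Gao and Zhang (2026) reached $n^{-1/3}$ in the Gaussian approximation, and Lopes and Masini (2026) and Chernozhukov et al. (2026) reached $n^{-1/2}$, all up to logarithms. The last two papers are the closest to ours and are discussed in Section A.

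Several of our ingredients have precedents.

- Chernozhukov et al. (2026) use logistic smoothing and bound threshold derivatives by probabilities of thin layers.
- Lopes and Masini (2026), building on Gao and Zhang (2026), control third derivatives through the log-concavity of facet measures. Their facet sensitivity is the analogue of our $N_z$.
- Lemmas B.1 and B.4 are variants of the normal cone argument of Nazarov (2003), which Fang et al. (2023) extended to ridges.
- Our perturbation of the thresholds is a form of the entropic regularization familiar from discrete choice.
- The two-scale form of our lower bound example is borrowed from the sharpness example for Gaussian comparison in Chernozhukov et al. (2022).

### 1.3. Organization

Section 2 recalls the test and Section 3 states the results. The Supplementary Material contains comparisons with the literature (Section A), the proofs of the theorems (Section B) and the proofs of the lemmas (Section C).

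### 1.4. Notation

We write $|x|_\infty$ for the maximum norm, $\|\cdot\|_r$ for the $L^r$ norm, and $\|\xi\|_{\psi_1}=\inf\{c>0:\mathbb Ee^{|\xi|/c}\le2\}$. Vector inequalities are coordinatewise. For scalar $a$, $x+a$ means $x+a\mathbf 1$. The derivative in direction $z$ is $\partial_z$.

The Kolmogorov distance is $\rho$. A star on $\mathbb P$ or $\mathbb E$ means that everything except the multipliers is held fixed. In $\rho^*$, the bootstrap variable is given its law under $\mathbb P^*$. Constants $c,C>0$ may change between appearances. We assume $n\ge4$ and $p\ge3$.

## 2. Methodology

### 2.1. Bootstrap CUSUM test

We study the procedure of Yu and Chen without modification. Let $e_1,\dots,e_n$ be i.i.d. $N(0,1)$ multipliers, independent of the data. Let $\bar X_s^-$ and $\bar X_s^+$ be the averages of the observations with $i\le s$ and $i>s$. Put
$$Z_n^*(s)=\sum_{i\le s}a_{is}e_i(X_i-\bar X_s^-)+\sum_{i>s}a_{is}e_i(X_i-\bar X_s^+),\qquad T_n^*=\max_{\underline s\le s\le n-\underline s}|Z_n^*(s)|_\infty .$$
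Let $q^*(\alpha)$ be the $\alpha$-quantile of $T_n^*$ under $\mathbb P^*$. The level-$\alpha$ test rejects when $T_n>q^*(1-\alpha)$.

## 3. Theoretical results

### 3.1. Size of the bootstrap CUSUM test

Conditions (A), (C) and (D) below carry the labels of Yu and Chen. Their moment condition (B) is not needed, and (E) is an additional case.

- **(A)** $\mathrm{Var}(\xi_{1j})\ge\underline b>0$ for all $j$.
- **(C)** $\|\xi_{1j}\|_{\psi_1}\le\bar b$ for all $j$.
- **(D)** $\mathbb E|\xi_1|_\infty^q\le\bar b^q$ for some $q>2$.
- **(E)** $|\xi_1|_\infty\le\bar b$ almost surely.

Let $g_n$ be the null expectation of $T_n$ when the noise is $N(0,\Sigma)$. Under (A) and any one of the other conditions, $c\le g_n\le C\log^{1/2}(np)$. Define
$$\varpi_{1,n}=\frac{g_n\log(np)\log(e\underline s)}{\underline s^{1/2}},\qquad\varpi_{2,n}=\frac{g_n\log^{1-1/q}(np)}{\underline s^{1/2-1/q}},\qquad\varpi_{3,n}=\frac{g_n\log(np)}{\underline s^{1/2}}.$$

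**Theorem 3.1 (Main result I: accuracy of the bootstrap under $H_0$).** *Assume $H_0$ and (A). Let $\gamma\in(0,1)$ satisfy $\log(1/\gamma)\le K\log(np)$. Then, with probability at least $1-\gamma$:*

*(i) $\rho^*(T_n,T_n^*)\le C\varpi_{1,n}$ under (C);*

*(ii) $\rho^*(T_n,T_n^*)\le C\gamma^{-1/q}\varpi_{2,n}$ under (D);*

*(iii) $\rho^*(T_n,T_n^*)\le C\varpi_{3,n}$ under (E).*

*The constant $C$ depends only on $\underline b,\bar b,K$, and in (ii) on $q$.*

**Corollary 3.2 (Uniform size validity).** *Assume $H_0$ and (A). Then $\sup_{\alpha\in(0,1)}|\mathbb P(T_n\le q^*(\alpha))-\alpha|$ is at most $C\varpi_{1,n}$ under (C), $C\varpi_{2,n}^{q/(q+1)}$ under (D), and $C\varpi_{3,n}$ under (E).*

**Remark 1 (Choice of boundary removal parameter).** Under (C), the size is asymptotically exact once $\underline s\gg\log^3(np)\{\log\log(np)\}^2$. The bound (1) requires $\underline s\gg\log^7(np)$. Under (D), it is enough that $\underline s\gg\log^{(3q-2)/(q-2)}(np)$.

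### 3.2. Optimality of the rates

**Theorem 3.3 (Main result II: exact order of the error).** *Let $n$ be even and sufficiently large, $\underline s=n/2$, $p\ge n$, $\underline b=1$ and $\bar b=3$. Under $H_0$,*
$$\sup_{\text{(A),(C)}}\mathbb E\rho^*(T_n,T_n^*)\asymp1\wedge\frac{\log^{3/2}(p)\log n}{n^{1/2}},\qquad\sup_{\text{(A),(D)}}\mathbb E\rho^*(T_n,T_n^*)\asymp1\wedge\frac{\log^{3/2-1/q}(p)}{n^{1/2-1/q}}.$$
*The suprema run over the noise distributions satisfying the indicated conditions. The constants and the threshold on $n$ are absolute in the first statement and depend only on $q$ in the second.*

**Remark 2 (Scope of the lower bound).** In this setting the bootstrap is uniformly consistent under (C) exactly when $\log^3(p)\log^2(n)=o(n)$. In particular, $\log^3p=o(n)$ is not sufficient. We do not claim a matching lower bound when $\underline s=o(n)$.

### 3.3. Gaussian and bootstrap approximations for bounded sums

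Both theorems rely on the following result, which does not involve the CUSUM structure.

**Theorem 3.4 (Main result III: bounded summands with arbitrary covariance).** *Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in $\mathbb R^d$ with $|\zeta_i|_\infty\le\eta\le1$. Let $G$ be centered Gaussian with covariance $\sum_i\mathrm{Cov}(\zeta_i)$, and assume $\Gamma^{-1}\le\mathrm{Var}(G_j)\le\Gamma$ for all $j$. Put $g=\mathbb E|G|_\infty$ and let $L\ge\log(8d/\eta)$. There is a constant $C$, depending only on $\Gamma$, such that:*

*(i) $\rho\big(|\sum_i\zeta_i|_\infty,|G|_\infty\big)\le C\eta gL$;*

*(ii) with probability at least $1-e^{-L}$, $\rho^*\big(|\sum_ie_i\zeta_i|_\infty,|G|_\infty\big)\le C\eta gL$.*

---

# Supplementary Material

## A. Further discussions

**Remark 3 (Comparison with Chernozhukov et al., 2026).** For unit variances, their Theorem 1 bounds the Gaussian approximation error over rectangles by
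$$C\eta g\log(ed)\Big\{1+\log_+\frac1{\eta\sqrt{\log(ed)}}\Big\}^{1/2}.$$
They give examples with error of order $\eta g\log(ed)$, and they ask whether the last factor can be removed. Theorem 3.4(i) removes it for centered cubes whenever $d\ge\eta^{-c}$. It does not cover general rectangles, and for very small $d$ their bound is the better one.

When $\underline s\asymp n$, their sub-exponential and polynomial-moment bounds (Corollary 2 and Theorem 2(i)) correspond to $\varpi_{1,n}\log^{1/2}n$ and $\varpi_{2,n}\log^{1/2-1/q}n$. These results concern the Gaussian vector with known covariance. Theorem 3.1 has neither extra factor and applies to the bootstrap.

**Remark 4 (Comparison with Lopes and Masini, 2026).** Their bootstrap rate is $n^{-1/2}\log^3(np)\log n$. It requires i.i.d. summands, and it requires the sub-Gaussian norms of all sums and differences of two coordinates to be comparable to their standard deviations. The proof uses the accurate estimation, in relative terms, of the variances of these combinations.

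For CUSUM statistics this generally fails even with Gaussian noise, because $Z_n(s+1)-Z_n(s)$ is dominated by a single observation. Theorem 3.4(ii) has no such condition.

## B. Proof of main results in Section 3

We use Bernstein's inequality and two further classical facts.

- By Prékopa (1973), $x\mapsto\mathbb Ef(x+G)$ is log-concave if $f$ is log-concave and $G$ is Gaussian.
- By Rosenthal (1970), independent $A_i\ge0$ satisfy $\|\sum A_i\|_r\le C_r\{\sum\mathbb EA_i+(\sum\mathbb EA_i^r)^{1/r}\}$ for $r\ge1$.

**Lemma B.1 (Anti-concentration).** *If $G$ is centered Gaussian with unit variances, then $\mathbb P(G\le b+a)-\mathbb P(G\le b)\le a\,\mathbb E|G|_\infty$ for all $b\in\mathbb R^d$ and $a\ge0$.*

In the setting of Theorem 3.4, the distribution function of $|G|_\infty$ is therefore $\Gamma g$-Lipschitz.

**Lemma B.2 (Boucheron et al., 2005, Theorems 2 and 4).** *Let $Z$ be a bounded function of independent variables, and let $Z_i'$ be its value when the $i$th variable is replaced by an independent copy. Suppose $(Z-Z_i')_+\le D_i$, where $D_i$ is a function of the original variables. Then, for $r\ge2$ and an absolute constant $C$,*
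$$\|Z-\mathbb EZ\|_r\le C\sqrt r\,\Big\|\big(\textstyle\sum_iD_i^2\big)^{1/2}\Big\|_r+Cr\,\big\|\max_iD_i\big\|_r .$$

### B.1. Proof of Theorem 3.1

Neither statistic depends on $\mu$, so let $X_i=\xi_i$. Take $\bar b\ge1$ and $L=(K+3)\log(np)$, so that $e^{-L}\le\gamma/8$. Put $n_i=\max\{\underline s,\min(i,n+1-i)\}$. For $\underline s\le s\le n-\underline s$ and $r>1$,
$$\sum_ia_{is}^2=1,\qquad|a_{is}|\le n_i^{-1/2},\qquad\sum_in_i^{-r}\le C_r\,\underline s^{1-r}.$$

Let $\eta$ equal $\bar b\,\underline s^{-1/2}$ multiplied by $16\log(e\underline s)$ under (C), by $(\underline s/L)^{1/q}$ under (D), and by $1$ under (E). Let $\gamma_*=\gamma^{-1/q}$ under (D), and $\gamma_*=1$ otherwise.

The claim is that $\rho^*(T_n,T_n^*)\le C\gamma_*\eta Lg_n$. We may thus assume that $\gamma_*\eta L$ is below a small constant. Then $L\le\underline s/2$ and $\eta\ge\underline s^{-1/2}$.

**Lemma B.3 (Truncation).** *On an enlarged probability space, there are centered $\xi_i'$, independent of the multipliers, such that the pairs $(\xi_i,\xi_i')$ are independent and $|\xi_i'|_\infty\le2\eta\sqrt{n_i}$. With $r_i=\xi_i-\xi_i'$ and $\Xi=\max_j\sum_i|r_{ij}|/\sqrt{n_i}$, the following hold.*

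*(a) $\mathbb Er_{ij}^2\le C\eta^2L$.*

*(b) Under (C) or (E), $\mathbb P(\Xi>C\eta L)\le e^{-L}$. Under (D), $\Xi\le\Xi'$, where $\Xi'$ is independent of $(\xi_i')_i$ and $\|\Xi'\|_q\le C\eta L$.*

*(c) With probability at least $1-\gamma/4$, $\mathbb P^*\big(\max_s|\sum_ia_{is}e_ir_i|_\infty>C\gamma_*\eta L\big)\le C\eta$.*

*Step 1: Gaussian approximation.* Stack the vectors $a_{is}\xi_i'$, $\underline s\le s\le n-\underline s$, into $\zeta_i$. Then $|\zeta_i|_\infty\le2\eta$ and $d\le np$. Let $G$ be the Gaussian vector of Theorem 3.4.

By (a), each coordinate of $\sum_ia_{is}r_i$ has standard deviation at most $C\eta\sqrt L$. Hence the variances of $G$ are bounded above and below. Coupling the Gaussian analogues of $\xi_i$ and $\xi_i'$ also gives $\mathbb E|G|_\infty\le g_n+C\eta L\le Cg_n$. So the distribution function $F$ of $|G|_\infty$ is $Cg_n$-Lipschitz.

The statistic $T_n$ differs from $|\sum_i\zeta_i|_\infty$ by at most $\Xi$. Apply Theorem 3.4(i) and (b), conditioning on $\Xi'$ under (D). This gives
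$$\rho(T_n,|G|_\infty)\le C\eta Lg_n.\tag{2}$$

*Step 2: Bootstrap approximation.* Write
$$Z_n^*(s)=\sum_ia_{is}e_i\xi_i'+\sum_ia_{is}e_ir_i-\Big(\bar X_s^-\sum_{i\le s}a_{is}e_i+\bar X_s^+\sum_{i>s}a_{is}e_i\Big).$$
Theorem 3.4(ii) handles the first term, and (c) handles the second.

For the third term, note that $n_i\le s$ when $i\le s$. By Bernstein's inequality, with probability at least $1-e^{-L}$,
$$|\bar X_s^-|_\infty\le Cs^{-1/2}(\sqrt L+\eta L+\Xi)\qquad\text{for all }\underline s\le s\le n-\underline s.$$
The same holds for $\bar X_s^+$ with $n-s$ in place of $s$. By (b), $\Xi\le C\gamma_*\eta L\le C$ with probability at least $1-\gamma/4$. The sums of multipliers are all at most $C\sqrt L$ in absolute value, with $\mathbb P^*$-probability at least $1-e^{-L}$. So the third term is at most $CL/\sqrt{\underline s}\le C\eta L$.

Since $F$ is $Cg_n$-Lipschitz, with probability at least $1-\gamma$,
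$$\rho^*(|G|_\infty,T_n^*)\le C\gamma_*\eta Lg_n.\tag{3}$$
The theorem follows from (2) and (3). ∎

*Proof of Corollary 3.2.* Let $\varepsilon$ be the larger of the bounds in (2) and (3). On the event (3), continuity of $F$ gives $|F(q^*(\alpha))-\alpha|\le\varepsilon$. By (2), $F(T_n)$ is within Kolmogorov distance $\varepsilon$ of the uniform law. The size error is therefore at most $2\varepsilon+\gamma$. Take $\gamma=1/n$ under (C) or (E), and $\gamma=\varpi_{2,n}^{q/(q+1)}$ under (D), where we may assume $\varpi_{2,n}<1$. ∎

### B.2. Proof of Theorem 3.3

The upper bounds follow by integrating Theorem 3.1 over $\gamma\in[1/n,1)$.

For the lower bounds, let $\varpi$ denote the fraction on the relevant right-hand side. It suffices to treat $\varpi\le c_0$ for a small constant $c_0$. Otherwise we use the largest dimension for which $\varpi\le c_0$ and duplicate coordinates. Now $\log p\le n^{1/3}$.

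*Step 1: The example.* Put $k=\lfloor\sqrt p/2\rfloor$, $k'=\lfloor\sqrt p\rfloor$ and $\lambda=\frac18\log p$. Let $B=\frac12\log n$ under (C), and $B=(n/\lambda)^{1/q}$ under (D). Take mutually independent Rademacher variables $\varepsilon_{ij},\varepsilon_{il}'$ and Bernoulli$(\lambda/n)$ variables $\iota_i$. The coordinates of $\xi_i$ are
$$\varepsilon_{ij}\pm B\iota_i\varepsilon_{il}',\qquad j\le k,\ l\le k',$$
repeated if necessary to reach dimension $p$. Condition (A) holds. Since $\mathbb Ee^{B\iota_i}\le2$ in the first case and $\mathbb E(B\iota_i)^q=1$ in the second, (C) or (D) holds as well.

Both $T_n$ and $T_n^*$ have the form
$$\max_j\Big|n^{-1/2}\sum_ic_i\varepsilon_{ij}\Big|+Bn^{-1/2}\max_l\Big|\sum_ic_i\iota_i\varepsilon_{il}'\Big|.$$
For $T_n$, $c_i=\pm1$. For $T_n^*$, $c_i=\pm(e_i-\bar e)$, where $\bar e$ averages the multipliers in the half sample containing $i$. Denote the second summand by $S$ and $S^*$, respectively.

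*Step 2: The second summand.* Put $M=\sum_i\iota_i$ and $\nu=B\lambda/\sqrt n$. If $M\le2\lambda$, then with conditional probability at least $1-\exp(-k'p^{-1/4})$ some $l$ matches all $M$ signs, in which case $S=BM/\sqrt n$. Thus $\mathbb ES=(1-o(1))\nu$, uniformly as $n\to\infty$.

On the other hand, $S^*\le Bn^{-1/2}\sum_i\iota_i|c_i|$, so $\mathbb ES^*\le\sqrt{2/\pi}\,\nu$. Both second moments are at most $C\nu^2$.

*Step 3: The first summand.* Let $\Psi$ be the distribution function of the largest of $k$ independent $|N(0,1)|$ variables, and let $t$ be its median. Mills' ratio gives
$$\Psi'(t)\asymp\sqrt{\log p},\qquad\sup_x\{|\Psi''(x)|+|x|\Psi'(x)\}\le C\log p .$$
In particular, $\Psi'(t)\nu\asymp\varpi$.

Given $(c_i)$, the two summands are independent. Put $R^2=n^{-1}\sum_ic_i^2$. Then $\mathbb E|R-1|\le C/\sqrt n$. With probability at least $1-C/n$, we also have $R\in[1/2,2]$ and $\max_i|c_i|\le C\sqrt{\log n}$.

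On this event, Theorem 3.4(i) shows that the first summand has conditional distribution function $\Psi(\cdot/R)$, up to an error $C\log^{3/2}(p)\sqrt{(\log n)/n}$. This error is $o(\varpi)$, because $B/\sqrt{\log n}\to\infty$. Dropping $R$ costs $C(\log p)/\sqrt n=o(\varpi)$ in expectation. Hence, by Taylor's formula,
$$\begin{aligned}\mathbb E\rho^*(T_n,T_n^*)&\ge\mathbb P(T_n^*\le t)-\mathbb P(T_n\le t)\\&=\mathbb E\Psi(t-S^*)-\mathbb E\Psi(t-S)+o(\varpi)\\&\ge\Psi'(t)(\mathbb ES-\mathbb ES^*)-C\varpi^2-o(\varpi).\end{aligned}$$
The last line is at least $c\varpi$ if $c_0$ is small. ∎

### B.3. Proof of Theorem 3.4

**Part (i).** Let $W=\sum_ie_i\zeta_i$, where in this part the $e_i$ are either all equal to $1$ or i.i.d. $N(0,1)$. In both cases we prove
$$\rho(|W|_\infty,|G|_\infty)\le C\eta gL.\tag{4}$$

Standardize the coordinates, append their negatives, and rename $d,\eta,g$ accordingly. Then $V=\mathrm{Cov}(G)$ has unit diagonal, the coordinates come in opposite pairs, and $d/\eta\le e^L$. Take $G$ independent of $W$. For $v\in[0,1]$ put
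$$r=\sqrt{1-v},\qquad W_v=rW+\sqrt v\,G,\qquad F_v(b)=\mathbb P(W_v\le b).$$
It suffices to bound
$$D=\sup_{v\in[0,1]}\sup_{b\in\mathcal B}|F_v(b)-F_1(b)|,\qquad\mathcal B=\{b\in(0,\infty)^d:\max_jb_j\le\Gamma\min_jb_j\}.$$
The class $\mathcal B$ is closed under dilation and under adding positive constants. Bernstein's inequality gives, for all $j,k$ and $x>0$,
$$\mathbb P(W_{v,j}+W_{v,k}>x)\le\exp\big[-c\min\{x^2/(1+V_{jk}),\,x/\eta\}\big].\tag{5}$$

Set
$$\epsilon=e^{-10L},\quad\kappa=K_0\eta,\quad\beta=\frac1{12\kappa},\quad\ell_0=K_1\kappa,\quad\ell=K_2\kappa L,\quad g_+=g+\frac D\ell .$$
The constants $K_0\ge1$, $K_1\ge1$ and $K_2\ge150K_1$ will be chosen in this order, with $K_2$ large. No constant $C$ depends on $K_2$ until the last line of the proof. We may assume $\ell\le1$, since otherwise (4) is trivial.

Let $h=w_0=(1+\sum_je^{\beta x_j})^{-1}$ and $w_j=e^{\beta x_j}h$. Then
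$$\mathbf 1(x\le-11L/\beta)-\epsilon\le h(x)\le\mathbf 1(x\le10L/\beta)+\epsilon.\tag{6}$$
Suppressing $v$, define
$$u(x)=\mathbb Eh(x+\sqrt vG),\qquad f_j(x)=-\partial_ju(x)=\beta\,\mathbb E(w_0w_j)(x+\sqrt vG),\qquad Q=\sum_jf_j\le\beta .$$
Each $f_j$ is positive and log-concave. Since $\partial_k\log(w_0w_j)=\beta\{\mathbf 1(j=k)-2w_k\}$, we have
$$\sum_k|\partial_k\log f_j|\le3\beta,\qquad\partial_{jk}u(x)=2\beta^2\,\mathbb E(w_0w_jw_k)(x+\sqrt vG)\quad(j\ne k).\tag{7}$$
Write $\Delta=\sum_{j,k}V_{jk}\partial_{jk}=\sum_i\mathbb E\partial_{\zeta_i}^2$, so that $\partial_vu=\Delta u/2$.

**Lemma B.4 (Ridge bounds).** *Let $\tau=1/(5\sqrt L)$. For $v\in(0,1]$ and at every point $y$,*
$$\sum_j|\partial_{\mathbf 1}f_j|\le C\sqrt{L/v}\,Q+\sum_{j\ne k}(1-V_{jk})\partial_{jk}u+\frac{Cd\epsilon}v,\tag{8}$$
$$\sum_{j\ne k}(1-V_{jk})\sqrt{1+V_{jk}}\,\partial_{jk}u\le\frac{CL}v\int_0^{\tau\sqrt v}Q(y-a')\,da'+\frac{Cd^2\epsilon}v.\tag{9}$$

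We now perturb the thresholds. Fix $\sigma\in\{-1,1\}$ and define $y=y(x)$ and $U(x)$ by
$$y_j=x_j+\sigma\kappa\log\Big(1+\frac{f_j(y)}\epsilon\Big),\qquad U(x)=u(y)+\sigma\kappa\sum_j\Big\{f_j(y)-\epsilon\log\Big(1+\frac{f_j(y)}\epsilon\Big)\Big\}.\tag{10}$$
Put $\pi_j(x)=f_j(y(x))$ and $\Pi=\sum_j\pi_j$. For $z\in\mathbb R^d$ let
$$I_z=\sum_j\frac{(\partial_z\pi_j)^2}{\pi_j},\qquad N_z=4I_z-2\partial_z^2\Pi .$$
Finally, let $I=\sum_i\mathbb EI_{\zeta_i}$ and $N=\sum_i\mathbb EN_{\zeta_i}=4I-2\Delta\Pi$, where the expectations act only on the direction.

**Lemma B.5 (The perturbed function).** *Equation (10) has a unique solution, which is smooth. With absolute constants $C$:*

*(a) $\nabla U=-\pi$ and $\partial_vU=\frac12(\Delta u)(y)$. Moreover, $|y-x|_\infty\le12\kappa L$ and $u(x+14\kappa L)\le U(x)\le u(x-14\kappa L)$.*

*(b) $\partial_{\mathbf 1}y_j\ge2/3$ for all $j$, and $\sum_j|\partial_{\mathbf 1}\pi_j|\le2\sum_j|(\partial_{\mathbf 1}f_j)(y)|$.*

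*(c) $\frac\kappa2(I-1)_+\le\sigma\{(\Delta u)(y)-\Delta U\}\le2\kappa I$.*

*(d) $I_z\le N_z$, $\ |\partial_{z'}\partial_z^2U|\le|z'|_\infty N_z$, and $|\partial_{z'}I_z|\le C\beta|z'|_\infty N_z$.*

*(e) $|v\Delta U(x)+x\cdot\nabla U(x)|\le C\kappa(L\Pi+I)+d\epsilon$.*

Let $\omega$ be the probability density proportional to $\exp\{-(|a|-\ell)_+/\ell_0\}$. It satisfies
$$\omega\le\frac1{2\ell},\qquad|\omega'|\le\frac\omega{\ell_0},\qquad\int_{|a|>2\ell}(1+|a|)\,\omega(a)\,da\le C\epsilon .$$
Write $\varphi^\chi(x)=\int\chi(a)\varphi(x+a)\,da$ and $\bar\varphi=\varphi^\omega$. Since $\Pi=-\partial_{\mathbf 1}U$, integration by parts gives $\bar\Pi=U^{\omega'}$.

Fix $b\in\mathcal B$ with $12\ell\le t:=\min_jb_j\le C\sqrt L$. Put $X=rW-b$, $\mathcal I=\mathbb E\bar I(X)$ and $\mathcal N=\mathbb E\bar N(X)$. These quantities are finite.

*Step 1: Anti-concentration along the interpolation.* By (6), Lemma B.5(a) and $\ell\ge150\kappa L$,
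$$F_v(b-a+a'-\ell)-\epsilon\le\mathbb Eu\big(y(X+a)-a'\big)\le F_v(b-a+a'+\ell)+\epsilon.\tag{11}$$
The same bounds with $a'=0$ hold for $\mathbb EU(X+a)$.

Let $a'\ge0$ and $b'=b+a'\in\mathcal B$. The vectors $b'\pm3\ell$ lie between the two vectors $(1\pm3\ell/\min_jb_j')\,b'$, which belong to $\mathcal B$. By Lemma B.1,
$$F_v(b'+3\ell)-F_v(b'-3\ell)\le6\Gamma\ell g+2D .$$
By Lemma B.5(b), $Q(y(X+a)-a')\le-\frac32\frac d{da}u(y(X+a)-a')$. Integrate over $|a|\le2\ell$ and apply (11). For $|a|>2\ell$ use $Q\le\beta$. We obtain
$$\int\omega(a)\,\mathbb EQ\big(y(X+a)-a'\big)\,da\le Cg_+\qquad\text{for all }a'\ge0.\tag{12}$$
In particular, $\mathbb E\bar\Pi(X)\le Cg_+$.

*Step 2: Approximate Stein identity.* We claim that, whenever $|\chi|\le\omega$ and $v<1$,
$$\big|r^{-1}\mathbb E[W\cdot\nabla U^\chi(X)]-\mathbb E\Delta U^\chi(X)\big|\le C_0\eta\mathcal N,\tag{13}$$
where $C_0\ge1$ is absolute and does not depend on $K_0$ or $K_1$.

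Lemma B.5(d) and $\bar\Pi=U^{\omega'}$ give $|\partial_{z'}\partial_z^2\bar\Pi|\le|z'|_\infty\bar N_z/\ell_0$. As $1/\ell_0\le12\beta$, it follows that $|\partial_{z'}\bar N_z|\le C\beta|z'|_\infty\bar N_z$. Hence
$$\bar N_z(x+z')\le e^{C\beta|z'|_\infty}\bar N_z(x).\tag{14}$$

Let $X^{(i)}=X-re_i\zeta_i$, and let $(e_i',\zeta_i')$ be an independent copy of $(e_i,\zeta_i)$. If $e_i\equiv1$, let $\vartheta_i$ be an independent uniform variable on $[0,1]$. In the Gaussian case, let $\vartheta_i=e_i$. We use $\mathbb E\zeta_i=0$ in the first case and Gaussian integration by parts in the second. The difference in (13) then equals
$$\sum_i\mathbb E\big[\partial_{\zeta_i}^2U^\chi(X^{(i)}+r\vartheta_i\zeta_i)-\partial_{\zeta_i}^2U^\chi(X^{(i)}+re_i'\zeta_i')\big].$$

By Lemma B.5(d), (14) and $\beta\eta\le1$, the $i$th term has absolute value at most
$$\eta\,\mathbb E\big[(|\vartheta_i|+|e_i'|)e^{C(|\vartheta_i|+|e_i'|)}\big]\,\mathbb E\bar N_{\zeta_i}(X^{(i)}).$$
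By (14) again, $\mathbb E\bar N_{\zeta_i}(X^{(i)})\le C\,\mathbb E\bar N_{\zeta_i}(X^{(i)}+re_i'\zeta_i')$. The last expectations sum to $\mathcal N$, which proves (13). We fix $K_0=32C_0$.

*Step 3: Reduction of $\mathcal N$ to the Fisher information.* We show that, for $0<v<1$,
$$\mathcal N\le8\mathcal I+CLg_+/\sqrt v.\tag{15}$$

Apply Lemma B.5(e) at $x=rW-b+a$. Integrate against $\chi=\ell_0\omega'$, take expectations, and use (13) for the term containing $rW$. Since $v+r^2=1$ and $U^\chi=\ell_0\bar\Pi$,
$$\Big|\mathbb E\Delta\bar\Pi(X)-\int\omega'(a)\,\mathbb E[(b-a)\cdot\nabla U(X+a)]\,da\Big|\le\frac{C_1}{K_1}\big\{L\,\mathbb E\bar\Pi(X)+\mathcal N\big\}+1,$$
with $C_1\ge1$ absolute. We fix $K_1=4C_1$.

After integration by parts, the integral equals $\int\omega(a)\,\mathbb E[(b-a)\cdot\partial_{\mathbf 1}\pi-\Pi](X+a)\,da$. The region $|a|>2\ell$ contributes at most $C$, by (7). On the remaining region, $|b-a|_\infty\le(\Gamma+1)t$. Lemma B.5(b) and (12) now give
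$$|\mathbb E\Delta\bar\Pi(X)|\le\tfrac14\mathcal N+CLg_++C\mathcal R,\qquad\mathcal R=t\int_{|a|\le2\ell}\omega(a)\,\mathbb E\sum_j\big|(\partial_{\mathbf 1}f_j)(y(X+a))\big|\,da .$$
Because $\mathcal N=4\mathcal I-2\mathbb E\Delta\bar\Pi(X)$, (15) follows once we show $\mathcal R\le CLg_+/\sqrt v$.

If $v\le\eta^2$, then (7) gives $\sum_j|\partial_{\mathbf 1}f_j|\le3\beta Q\le3Q/\sqrt v$, and (12) completes the argument.

Let $v>\eta^2$. The terms containing $\epsilon$ in (8) and (9) then contribute at most $C$. By (12), the first term of (8) contributes at most $Ct\sqrt{L/v}\,g_+\le CLg_+/\sqrt v$. We split the remaining sum according to a small absolute constant $c_1$.

- *Pairs with $\sqrt{L(1+V_{jk})}\ge c_1t$.* Replace $t$ by $c_1^{-1}\sqrt{L(1+V_{jk})}$ and apply (9) and (12). These pairs contribute at most $C\sqrt L\,(L/v)\,\tau\sqrt v\,g_+\le CLg_+/\sqrt v$.

- *Pairs with $\sqrt{L(1+V_{jk})}<c_1t$.* Put $z=y(X+a)+\sqrt vG$. Since $|a|\le2\ell$ and $t\ge12\ell$, we have $z_j+z_k\le W_{v,j}+W_{v,k}-3t/2$. Also $w_jw_k(z)\le\min\{1,e^{\beta(z_j+z_k)}\}$. By (7) and (5), for small $c_1$ and large $K_2$,
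$$\mathbb E(\partial_{jk}u)(y(X+a))\le2\beta^2\big\{\mathbb P(W_{v,j}+W_{v,k}>t)+e^{-\beta t/2}\big\}\le4\beta^2\epsilon .$$
These pairs contribute at most $Ctd^2\beta^2\epsilon\le C$.

This proves (15).

*Step 4: Cancellation and conclusion.* Let $J(v)=\mathbb E\bar U(X)$, where both $U$ and $X$ depend on $v$. This function is continuous on $[0,1]$. On $(0,1)$,
$$J'(v)=\mathbb E\partial_v\bar U(X)-\frac1{2r}\mathbb E[W\cdot\nabla\bar U(X)].$$
By Lemma B.5(a), Lemma B.5(c), (13) and (15),
$$\sigma J'(v)\ge\frac\kappa4(\mathcal I-1)-C_0\eta\mathcal N\ge-\frac{C\eta Lg_+}{\sqrt v}.$$
Here the terms in $\mathcal I$ cancel because $\kappa=32C_0\eta$.

Integrate from $v$ to $1$, once for each sign $\sigma$, and use (11). We get
$$F_v(b-3\ell)\le F_1(b+3\ell)+C\eta Lg_+,\qquad F_v(b+3\ell)\ge F_1(b-3\ell)-C\eta Lg_+.\tag{16}$$

Now take any $b^0\in\mathcal B$ and put $t_0=\min_jb_j^0$. There are three cases.

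- If $t_0\ge C_2\sqrt L$ with $C_2$ large, then $F_v(b^0)$ and $F_1(b^0)$ both exceed $1-d\epsilon$, by (5).
- If $15\ell\le t_0\le C_2\sqrt L$, apply (16) with $b=(1\pm3\ell/t_0)b^0$ and use Lemma B.1. This gives $|F_v(b^0)-F_1(b^0)|\le C\ell g+C\eta Lg_+$.
- If $t_0<15\ell$, bound both probabilities by their values at $b^1=15\ell b^0/t_0$, which falls under one of the previous cases. We have $F_1(b^1)\le15\Gamma\ell$, because the coordinates come in opposite pairs.

Therefore $D\le C\ell g+C\eta L(g+D/\ell)$. Since $\eta L/\ell\le1/K_2$, choosing $K_2\ge2C$ absorbs the last term and proves (4).

**Part (ii).** Return to the original coordinates and let the $e_i$ be Gaussian. Put
$$F^*(t)=\mathbb P^*(|W|_\infty\le t),\qquad F(t)=\mathbb P(|G|_\infty\le t),\qquad D^*=\sup_t\|F^*(t)-F(t)\|_L .$$
Now take $\beta=1/\eta$ and $\ell=K_3\eta L$ with $K_3\ge11$. Using the function $h$ on $\mathbb R^{2d}$, define
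$$h_t(z)=h(z-t,-z-t),\qquad\bar h_t=\frac1\ell\int_0^\ell h_{t+a}\,da,\qquad Y_t=\mathbb E^*\bar h_t(W).$$
By (6),
$$F^*(t-\ell)-\epsilon\le Y_t\le F^*(t+2\ell)+\epsilon.\tag{17}$$
Taking expectations and using (4) gives $|\mathbb EY_t-F(t)|\le C\ell g$.

*Step 1: Influence of one observation.* Each derivative $\partial_z\bar h_t$ is a sum of $2d$ terms $\pm z_{l}k_j$, where $l=l(j)$ is the coordinate underlying $j$. The functions $k_j$ satisfy $0\le k_j\le\beta$ and $\sum_jk_j=(h_{t+\ell}-h_t)/\ell$. Let $m_j=\mathbb E^*k_j(W)$ and $Q^*=\sum_jm_j$. By (6) and Lemma B.1,
$$\|Q^*\|_L\le C(g+D^*/\ell).$$

Fix $i$ and let $\psi(x)=\mathbb E^*\bar h_t(W-e_i\zeta_i+x\zeta_i)$. This is an average of even log-concave functions, so it is even and nonincreasing on $[0,\infty)$. Hence $Y_t\le\psi(0)$ for every value of $\zeta_i$, and $\psi(0)$ does not depend on $\zeta_i$. Lemma B.2 therefore applies to $Z=-Y_t$ with $D_i=\psi(0)-Y_t$.

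For $x\ge0$, $\mathbb P(|e_i|>x)$ is at most a constant times the normal density at $x$. Thus
$$D_i=-\int_0^\infty\psi'(x)\,\mathbb P(|e_i|>x)\,dx\le-C\,\mathbb E^*[\mathrm{sign}(e_i)\psi'(e_i)]\le C\eta\sum_j|m_{ij}|,$$
where $m_{ij}=\mathbb E^*[\mathrm{sign}(e_i)k_j(W)]$. In particular, $\max_iD_i\le C\eta Q^*$.

Let $c$ be a Euclidean unit vector and $\lambda>0$. Jensen's inequality under the density $k_j(W)/m_j\le\beta/m_j$ gives
$$\exp\Big(\lambda\sum_ic_im_{ij}/m_j\Big)\le\frac\beta{m_j}\,e^{\lambda^2/2}.$$
Optimizing over $\lambda$ and $c$,
$$\Big(\sum_im_{ij}^2\Big)^{1/2}\le m_j\sqrt{2\log(\beta/m_j)}\le C\sqrt L\,(m_j+\beta\epsilon).$$
Minkowski's inequality then yields $(\sum_iD_i^2)^{1/2}\le C\eta\sqrt L\,(Q^*+1)$.

*Step 2: Concentration.* Lemma B.2 with $r=L$ gives $\|Y_t-\mathbb EY_t\|_L\le C\eta L(g+D^*/\ell)$ for every $t$. With (17), this implies
$$D^*\le C\ell g+C\eta L(g+D^*/\ell).$$
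The constant does not depend on $K_3$, so a large $K_3$ gives $D^*\le C\eta gL$.

By Markov's inequality, $\mathbb P(|F^*(t)-F(t)|>e^2D^*)\le e^{-2L}$ for each $t$. Apply this at the quantiles of $F$ of orders $j/\lceil1/\eta\rceil$, of which there are fewer than $e^L$. Monotonicity between these points adds at most $\eta$ to the error. ∎

## C. Proof of auxiliary lemmas

**Proof of Lemmas B.1 and B.4.** Both sides of each inequality are continuous in $V$, so we may assume that $V$ is nonsingular. Write $G_j=\nu_j\cdot Z$, where $Z$ is standard Gaussian and the $\nu_j$ are linearly independent unit vectors. Let $\Phi(b)=\mathbb P(G\le b)$, with partial derivatives $\Phi_j$ and $\Phi_{jk}$. Let $P=\{x:\nu_j\cdot x\le b_j\text{ for all }j\}$.

Suppose $x\in P$, and let $z$ be a positive combination of normals that are active at $x$. Then $x$ is the point of $P$ nearest to $x+z$. So $x+z$ determines $z$, and hence the set of normals used. This makes the sets constructed below disjoint.

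Let $E_j$ consist of the points $x+\alpha\nu_j$, with $x$ in the $j$th facet and $\alpha>0$. Let $\phi$ be the standard normal density. Then
$$\Phi_j=\phi(b_j)\,\mathbb P(G\le b\mid G_j=b_j)=\mathbb E[G_j;\,Z\in E_j],$$
because $\int_{b_j}^\infty s\phi(s)\,ds=\phi(b_j)$. Summing gives $\sum_j\Phi_j\le\mathbb E|G|_\infty$, which proves Lemma B.1.

The conditional probability above is unchanged when $b$ moves along the $j$th column of $V$. Hence $\sum_kV_{jk}\Phi_{jk}=-b_j\Phi_j$, that is,
$$\partial_{\mathbf 1}\Phi_j=-b_j\Phi_j+\sum_{k\ne j}(1-V_{jk})\Phi_{jk}.\tag{18}$$
Here $\Phi_{jk}\ge0$ for $k\ne j$, and $|b_j|\Phi_j\le\tau^{-1}\Phi_j+C\epsilon$.

For $j<k$, let $E_{jk}$ consist of the points $x+z$, where $x$ lies in both the $j$th and $k$th facets and $z$ is a positive combination of $\nu_j,\nu_k$ of Euclidean length at most $\tau$. The vectors $z$ fill a sector of angle $\vartheta=\arccos V_{jk}$ and area $\vartheta\tau^2/2$.

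Let $x_{jk}$ be the point in the span of $\nu_j,\nu_k$ at which both constraints are active. Let $\phi_2$ be the standard Gaussian density on that plane, and let $r_{jk}=\mathbb P(G\le b\mid G_j=b_j,G_k=b_k)$. Then
$$\Phi_{jk}=\frac{r_{jk}\,\phi_2(x_{jk})}{\sin\vartheta},\qquad\mathbb P(Z\in E_{jk})=r_{jk}\int_{\rm sector}\phi_2(x_{jk}+z)\,dz .$$
If $x_{jk}$ has length at most $1/\tau$, the integrand is at least $e^{-3/2}\phi_2(x_{jk})$. Otherwise $\phi_2(x_{jk})\le\epsilon$. In both cases,
$$\vartheta\sin\vartheta\,\Phi_{jk}\le CL\,\mathbb P(Z\in E_{jk})+C\epsilon .$$
The events $\{Z\in E_{jk}\}$ lie in $\{G\le b+\tau\}\setminus\{G\le b\}$, and $(1-V_{jk})\sqrt{1+V_{jk}}\le\vartheta\sin\vartheta$. Therefore
$$\sum_{j\ne k}(1-V_{jk})\sqrt{1+V_{jk}}\,\Phi_{jk}\le CL\{\Phi(b+\tau)-\Phi(b)\}+Cd^2\epsilon.\tag{19}$$

Finally, let $\Lambda_j=(\gamma_j-\gamma_0)/\beta$ with i.i.d. standard Gumbel variables $\gamma_0,\dots,\gamma_d$. Then $h(x)=\mathbb P(x+\Lambda\le0)$, so $u(y)=\mathbb E\Phi(-(y+\Lambda)/\sqrt v)$. Averaging (18) and (19) over $\Lambda$ gives (8) and (9). ∎

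**Proof of Lemma B.3.** Under (E), take $\xi_i'=\xi_i$. Otherwise put $u_i=\eta\sqrt{n_i}$.

*Under (C).* Let $\xi_{ij}''=\xi_{ij}\mathbf 1(|\xi_{ij}|>u_i)$ and $r_i=\xi_i''-\mathbb E\xi_i''$. Since $u_i\ge8\bar b\log(en_i)$,
$$\mathbb E\big[e^{|\xi_{ij}|/(2\bar b)};\,|\xi_{ij}|>u_i\big]\le2e^{-u_i/(2\bar b)}\le n_i^{-4}.$$
This gives (a). It also gives $\sum_i\mathbb E|\xi_{ij}''|\le C$ and $\mathbb E\exp\{\sum_i|\xi_{ij}''|/(2\bar b)\}\le C$. Hence $\max_j\sum_i|r_{ij}|\le CL$ with probability at least $1-e^{-L}$, which proves (b).

Outside an event of probability $\sum_in_i^{-4}\le C\eta$, all multipliers satisfy $|e_i|\le u_i/\bar b$. Then $|a_{is}e_i|\le\eta$ for all $i$ and $s$, and (c) follows.

*Under (D).* Let $\iota_i=\mathbf 1(|\xi_i|_\infty>u_i)$, so that $\mathbb P(\iota_i=1)\le L/\underline s\le1/2$. Set $\tilde\xi_i=\xi_i$ if $\iota_i=0$. If $\iota_i=1$, draw $\tilde\xi_i$ independently from the law of $\xi_i$ given $\iota_i=0$. Then $\tilde\xi_i$ is independent of $(\iota_i,\iota_i\xi_i)$.

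With $\xi_i'=\tilde\xi_i-\mathbb E\tilde\xi_i$, we have
$$|r_i|_\infty\le R_i:=2\iota_i|\xi_i|_\infty+2\,\mathbb E[\iota_i|\xi_i|_\infty].$$
For $k\in\{1,2,q\}$, $\mathbb ER_i^k\le C\bar b^qu_i^{k-q}$. The case $k=2$ gives (a). Since $\bar b^q\underline s^{1-q/2}=\eta^qL$, we also get
$$\sum_i\mathbb E(R_i/\sqrt{n_i})^k\le C\eta^kL,\qquad k\in\{1,2,q\}.$$

Let $\Xi'=\sum_iR_i/\sqrt{n_i}$ and $\Xi''=\sum_iR_i^2/n_i$. Rosenthal's inequality yields $\|\Xi'\|_q\le C\eta L$, which is (b), and $\|\Xi''\|_{q/2}\le C\eta^2L$.

So $\Xi''\le C\gamma^{-2/q}\eta^2L$ with probability at least $1-\gamma/4$. Under $\mathbb P^*$, each coordinate of $\sum_ia_{is}e_ir_i$ is centered Gaussian with variance at most $\Xi''$. A union bound proves (c). ∎

**Proof of Lemma B.5.** Put $A=(\partial_k\log f_j)_{j,k}$, $\theta_j=f_j/(f_j+\epsilon)$ and $\Theta=\mathrm{diag}(\theta_j)$, all evaluated at $y$. In this proof, $\langle\cdot,\cdot\rangle$, $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the weights $\pi_j=f_j(y)$ on $\{1,\dots,d\}$.

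The matrix $(f_jA_{jk})=-\nabla^2u$ is symmetric, so $A$ is self-adjoint. By (7), $\kappa A$ has norm at most $1/4$ on $\ell^\infty$. By duality and interpolation, the same bound holds for $\|\cdot\|_1$ and $\|\cdot\|_2$.

The right-hand side of the first equation in (10) has Jacobian $\sigma\kappa\Theta A$ in $y$, so it is a contraction. The solution therefore exists and is unique, and it is smooth by the implicit function theorem.

*Part (a).* Differentiating (10) in $(x,v)$ gives $\pi_j\,dy_j=\pi_j\,dx_j+\sigma\kappa\theta_j\,d\pi_j$. Hence
$$dU=(\partial_vu)(y)\,dv-\sum_j\pi_j\,dy_j+\sigma\kappa\sum_j\theta_j\,d\pi_j=\tfrac12(\Delta u)(y)\,dv-\sum_j\pi_j\,dx_j .$$
Since $f_j\le\beta\le e^L$, we have $|y-x|_\infty\le12\kappa L$. Next, $|U-u(y)|\le\kappa Q(y)$, and (7) gives $Q(y+a)\ge Q(y)/2$ for $|a|\le2\kappa$. So $u(y+2\kappa)\le U\le u(y-2\kappa)$, and monotonicity of $u$ completes (a).

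*Part (b).* Let $\lambda_j=\log\pi_j$, $\tilde z=\partial_zy$ and $\alpha=\partial_z\lambda=A\tilde z$. Then
$$\tilde z=z+\sigma\kappa\Theta\alpha,\qquad\alpha=Az+\sigma\kappa A\Theta\alpha.\tag{20}$$
Thus $|\tilde z-z|_\infty\le|z|_\infty/3$, $|\alpha|_\infty\le4\beta|z|_\infty$ and $\|\alpha\|_1\le\frac43\|Az\|_1$. Taking $z=\mathbf 1$ gives (b).

*Part (c).* We have $(\partial_z^2u)(y)=-\langle z,Az\rangle$ and $\partial_z^2U=-\langle z,A\tilde z\rangle$. By self-adjointness and (20),
$$\sigma\{(\partial_z^2u)(y)-\partial_z^2U\}=\kappa\langle Az,\Theta\alpha\rangle=\kappa\langle\alpha,\Theta\alpha\rangle-\sigma\kappa^2\langle A\Theta\alpha,\Theta\alpha\rangle .$$
This lies between $\frac34\kappa\langle\alpha,\Theta\alpha\rangle$ and $\frac54\kappa\langle\alpha,\Theta\alpha\rangle$.

Now $I_z=\langle\alpha,\alpha\rangle$ and $(1-\theta_j)\pi_j\le\epsilon$. Therefore
$$0\le I_z-\langle\alpha,\Theta\alpha\rangle\le16d\epsilon\beta^2|z|_\infty^2 .$$
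Take $z=\zeta_i$, average and sum over $i$. Since $\sum_i\mathbb E|\zeta_i|_\infty^2\le d$ and $16d^2\beta^2\epsilon\le1$, we obtain (c).

*Part (d).* Let $H_j(z,z')=-(\partial_{\tilde z}\partial_{\tilde z'}\log f_j)(y)$. This bilinear form is positive semidefinite by log-concavity.

We also need an upper bound on it. Everywhere, $-\partial_z^2\log(w_0w_j)\le2\beta^2|z|_\infty^2$. This passes to $f_j$, because the second logarithmic derivative of a mixture is a weighted mean of those of its components plus a variance. Hence $H_j(z,z)\le4\beta^2|z|_\infty^2$.

Differentiating (10) twice gives, with coordinatewise products,
$$\partial_z\partial_{z'}\lambda=-H(z,z')+\sigma\kappa A\big\{\Theta\,\partial_z\partial_{z'}\lambda+\theta(1-\theta)\,\partial_z\lambda\,\partial_{z'}\lambda\big\}.\tag{21}$$
Put $S=\|\partial_z^2\lambda\|_1$. Taking $z'=z$ in (21) gives $\|\partial_z^2\lambda+H(z,z)\|_1\le(S+I_z)/4$. Since $H_j(z,z)\ge0$, the same bound holds for $\|(\partial_z^2\lambda)_+\|_1$. Using $\sum_j\pi_j\partial_z^2\lambda_j=\partial_z^2\Pi-I_z$, we find
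$$S=2\|(\partial_z^2\lambda)_+\|_1-\sum_j\pi_j\partial_z^2\lambda_j\le\frac{S+I_z}2+I_z-\partial_z^2\Pi .$$
This rearranges to $S+I_z\le N_z$. It follows that
$$I_z\le N_z,\qquad\sum_j|\partial_z^2\pi_j|\le N_z,\qquad\|H(z,z)\|_1\le2N_z .$$
As $\partial_{z'}\partial_z^2U=-\sum_jz_j'\partial_z^2\pi_j$, the first two claims of (d) hold.

By Cauchy–Schwarz, $H_j(z,z')^2\le4\beta^2|z'|_\infty^2H_j(z,z)$. So (21) gives $\|\partial_z\partial_{z'}\lambda\|_2\le C\beta|z'|_\infty\sqrt{N_z}$. The third claim now follows from
$$\partial_{z'}I_z=\sum_j\pi_j\big\{\partial_{z'}\lambda_j\,(\partial_z\lambda_j)^2+2\,\partial_z\lambda_j\,\partial_z\partial_{z'}\lambda_j\big\}.$$

*Part (e).* With $z=y+\sqrt vG$, Gaussian integration by parts gives
$$v(\Delta u)(y)+y\cdot(\nabla u)(y)=\mathbb E[z\cdot\nabla h(z)].$$
Since $\beta z_j=\log(w_j/w_0)$,
$$|z\cdot\nabla h(z)|\le\sum_jw_0w_j\log\frac1{w_0w_j}\le10L\sum_jw_0w_j+d\epsilon .$$
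The expectation of the right-hand side is $10L\Pi/\beta+d\epsilon$. By (a), replacing $y\cdot(\nabla u)(y)$ with $x\cdot\nabla U(x)$ costs at most $12\kappa L\Pi$. By (c), replacing $(\Delta u)(y)$ with $\Delta U$ costs at most $2\kappa I$. ∎
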